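# Linearised stability, centre manifolds and Hopf bifurcation for physiologically structured populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop local stability and bifurcation theory for quasilinear structured population models. The individual state may have any finite dimension, birth states may be distributed, the environment may be infinite-dimensional, and all vital rates may jump between life stages. We prove the principle of linearised stability and instability for measure-valued data. Although the solution operators are not differentiable, we also construct a centre manifold that carries a smooth vector field and has asymptotic phase. This gives the Hopf bifurcation theorem, including stability of the cycles. The only quantitative hypothesis is that mortality dominates the separation of nearby life histories. For the stability principle this hypothesis is sharp.

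## 1. Introduction

In a physiologically structured population, individuals develop at a speed that depends on an environment which the population itself influences. The solution operators are then not differentiable [1], so the standard local theory does not apply. In applications, stability and the onset of cycles are nevertheless read off from a formally derived characteristic equation. Diekmann, Gyllenberg and Metz [5] stated the general principle of linearised stability as a conjecture.

**Previous results.**

- Local theory is available for age-structured models [13] and for delay equations with a smooth right-hand side [3, 4]. Separable growth rates can be treated by a change of time [10].
- The characteristic equation of the *Daphnia* consumer–resource model with abrupt maturation was derived in [6]. The corresponding delay equation is not $C^1$. A related simple example is treated in [7].
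- The strongest result I know for general growth rates is that of Barril, Calsina, Diekmann and Farkas [1]. It assumes one size variable, one birth size, one resource, $C^{1,1}$ rates, and a positive growth rate that is exactly constant at large sizes. It holds in an exponentially weighted $L^1$ space.
- Yu and Wang [15] give a stability result for $BV$ perturbations, with smooth rates, scalar feedback and prescribed recruitment.

The paper [1] leaves three problems open: the principle for abrupt maturation, a direct proof for the population semiflow, and models whose renewal equation is infinite-dimensional.

**What is new.** Theorem A answers all three for the class of models in Section 2. Theorem B and Corollary C add centre manifolds and Hopf bifurcation for the same class. Corollary D treats the model of [1] with jumps, without the constant-growth assumption, and in unweighted $L^1$. Proposition E shows that the principle is false without the mortality condition, even for smooth rates.

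The class does not contain every model of [5]. It excludes random development, singular birth laws such as exactly equal fission, and discontinuous hierarchical competition kernels.

**Methods.** The input–output viewpoint comes from [5] and the use of the flat norm from [11]. Separating a decaying non-differentiable part from a differentiable part was suggested in [8, §8]. The centre manifold proof uses convolution equations in the spirit of [9], Lanford's propagation of derivative bounds [12], and low-gain feedback from control theory [16].

## 2. Model and results

Let $\Omega\subset\mathbb R^d$ be closed, $Y$ a real Banach space, $P$ a bounded projection of finite rank on $Y$, and $Q=I-P$. The population is a finite positive measure $m_t$ on $\Omega$. The vector $u(t)\in Y$ collects environmental variables and birth rates. Writing $\langle\varphi,m\rangle=\int\varphi\,dm$, the model is
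$$
\partial_tm+\operatorname{div}(g(x,u)m)=-\mu(x,u)m+b(\cdot,u)\pi,\qquad
\frac{d}{dt}Pu=f(u)+\langle\Gamma(\cdot,u),m\rangle. \tag{1}
$$
Here $\pi$ is a fixed finite positive measure of birth states. The $Q$-part of the second equation is algebraic.

The model of [1] has $u=(b,S)$, $Pu=(0,S)$, $\pi=\delta_{x_b}$, $f=(-b,f_0(S))$ and $\Gamma=(\beta,-\gamma)$, where $\beta$ is fertility and $\gamma$ is consumption. For distributed births, take the birth density $b\in C_b(\operatorname{supp}\pi)$ as a component of $u$.

Translate the steady value of $u$ to $0$. Let $\mathcal U=\{|u|\le\bar\delta\}$, with $\bar\delta$ as small as needed. An *input* is a strongly measurable function of time with values in $\mathcal U$. We write $BC^k$ for bounded maps whose derivatives up to order $k$ are bounded and uniformly continuous. Fix $k\ge1$.

**(H1) Piecewise smoothness.** There are $\psi_1,\dots,\psi_q\in BC^k(\mathbb R^d)$, with $q\ge0$. The *stage* of $x$ is the number of $j$ with $\psi_j(x)\ge0$. On stage $j$, the rates $g,\mu,\Gamma$ agree with $BC^k$ maps $g_j,\mu_j,\Gamma_j$ on $\mathbb R^d\times\mathcal U$. The maps $f:\mathcal U\to Y$ and $b:\mathcal U\to C_b(\operatorname{supp}\pi)$ are $BC^k$, and $b\ge0$.

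In the examples, $b\ge0$ on $\mathcal U$ means that the steady birth density has a positive lower bound.

**(H2) Transversal transitions.** Solutions of $\dot x=g(x,u(t))$ stay in $\Omega$ for every input. If $x\in\Omega$ and $\psi_j(x)\le1$, then $D\psi_j(x)g(x,u)\ge1$ and, when $j<q$, $\psi_{j+1}(x)<0$.

The constant $1$ is a normalisation. Individuals pass through the stages in order and reach the last one within a fixed time $\bar a$. Let $X_u(t,s,x)$ be the trajectory starting at $x$ at time $s$, and put $\Lambda_u(t,s,x)=\int_s^t\mu(X_u,u)\,d\sigma$.

**(H3) Mortality dominates separation.** There are $\ell\ge0$ and $\mu_0>k\ell$ such that, for $u\equiv0$, $t\ge0$ and $x$ in the last stage,
$$e^{-\Lambda_0(t,0,x)}\le Ce^{-\mu_0t},\qquad |D_xX_0(t,0,x)|\le Ce^{\ell t}.$$

Let $\mathcal T_u(t,s)\nu$ be the image of $e^{-\Lambda_u(t,s,\cdot)}\nu$ under $X_u(t,s,\cdot)$. As in [1], the transport equation means
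$$m_t=\mathcal T_u(t,s)m_s+\int_s^t\mathcal T_u(t,\sigma)\,b(\cdot,u(\sigma))\pi\,d\sigma. \tag{2}$$
A *solution* consists of an input with $S=Pu$ Lipschitz and measures satisfying (2), such that the second equation of (1) holds almost everywhere. Its *state* is $z=(m,S)$. We use the norm $\|m\|+|S|$, where
$$\|\nu\|=\sup\{\langle\varphi,\nu\rangle:|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}$$
is the flat norm. It metrises weak convergence of positive measures. In particular, finitely many cohorts can be close to a smooth steady density.

For an input defined on the whole past, put
$$m[u](t)=\int_{-\infty}^t\mathcal T_u(t,s)\,b(\cdot,u(s))\pi\,ds,\qquad Z[u]=(m[u],Pu),$$
$$H(u)(t)=f(u(t))+\langle\Gamma(\cdot,u(t)),m[u](t)\rangle .$$
Let $m_*=m[0]$ and $z_*=(m_*,0)$.

**(H4) Steady state.** $H(0)=0$, and $QL_0$ is invertible on $QY$, where $L_0=Df(0)+\langle D_u\Gamma(\cdot,0),m_*\rangle$.

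Invertibility says that the state determines the algebraic variables. It is automatic when these variables are defined explicitly, one after another.

Lemma 3 shows that the linearisation of $H$ is $L_0u+K*u$, with the explicit kernel (8) supported in $[0,\infty)$. Define
$$\mathcal Du=\frac d{dt}Pu-L_0u-K*u,\qquad \Delta(\lambda)=\lambda P-L_0-\int_0^\infty e^{-\lambda\sigma}K(\sigma)\,d\sigma .$$
A *characteristic value* is a $\lambda$ with $\operatorname{Re}\lambda>\ell-\mu_0$ at which $\Delta(\lambda)$ is not invertible. For $\dim Y<\infty$ this is the usual characteristic equation $\det\Delta(\lambda)=0$.

**Theorem A (linearised stability).** *Assume (H1)–(H4) with $k=1$. Every state near $z_*$ generates a unique local solution.*

1. *If all characteristic values have negative real part, there are $C,\eta>0$ such that solutions starting near $z_*$ are global and*
$$\|z_t-z_*\|\le Ce^{-\eta t}\|z_0-z_*\|.$$
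2. *If some characteristic value has positive real part, there is a nonconstant solution on $(-\infty,0]$ that tends to $z_*$ as $t\to-\infty$. In particular, $z_*$ is unstable.*

Let $V$ be the space of real solutions of $\mathcal Du=0$ that are exponential polynomials with exponents in $i\mathbb R$. Let $A=d/dt$ on $V$.

**Theorem B (centre manifold).** *Assume (H1)–(H4) and $V\ne0$. Then $\dim V<\infty$. There exist*

- *a $C^{k-1,1}$ vector field $Ac+o(|c|)$ on $V$, with flow $\phi_t$,*
- *a closed ball $\mathcal B\subset V$ about $0$ and a bi-Lipschitz map $\Psi$ from $\mathcal B$ into the state space, with $\Psi(0)=z_*$,*
- *an open neighbourhood $\mathcal O$ of $z_*$ and constants $C,\eta>0$,*

*with the following properties.*

1. *$\Psi(\phi_tc)$ solves (1) as long as $\phi_tc\in\mathcal B$. The value of $u$ at $\Psi(c)$ is a $C^{k-1,1}$ function of $c$.*
2. *If a solution stays in $\mathcal O$ for $t\in I=[0,\infty)$, there is $c$ such that $\phi_tc\in\mathcal B$ and*
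$$\|z_t-\Psi(\phi_tc)\|\le Ce^{-\eta t}\operatorname{dist}(z_0,\Psi(\mathcal B))\qquad(t\in I).$$
*In particular, $\Psi(\mathcal B)$ contains every entire solution in $\mathcal O$.*
3. *Suppose no characteristic value has positive real part. Then the estimate in 2 also holds for $I=[0,T]$, uniformly in $T$. A compact invariant set $\mathcal K$ of $\phi_t$ near $0$ is stable, or asymptotically stable, if and only if $\Psi(\mathcal K)$ is so for (1).*

**Corollary C (Hopf bifurcation).** *Let $k\ge6$, and let the rates depend on a real parameter $\theta$, with (H1) and (H2) holding jointly in $(u,\theta)$. At $\theta=0$, assume (H3), (H4), and that $V$ is two-dimensional with exponents $\pm i\omega_0\neq0$. Then the steady state continues to small $\theta$.*

*Suppose its characteristic values near $i\omega_0$ form a curve $\lambda(\theta)$ with $\operatorname{Re}\lambda'(0)\ne0$. Then a locally unique branch of periodic orbits bifurcates, with periods tending to $2\pi/\omega_0$. If all other characteristic values have negative real part, the cycles are orbitally asymptotically stable when the first Lyapunov coefficient of the reduced planar equation is negative, and unstable when it is positive.*

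For $\dim Y<\infty$, the assumption on $V$ holds if $\pm i\omega_0$ are simple zeros of $\det\Delta$ and the only zeros on the imaginary axis.

**Corollary D (the *Daphnia* model).** *Consider a positive steady state of the model of [1]. Let $f_0$ be $C^k$. Let $g,\mu,\beta,\gamma$ be piecewise $BC^k$, with jumps at sizes $x_b<x_1<\dots<x_q$, and let survival at $S_*$ decay at a uniform exponential rate. Assume one of the following.*

- *(a) $\Omega=[x_b,\infty)$ and $\inf g(\cdot,S_*)>0$.*
- *(b) $\Omega=[x_b,x_m]$, and for some $x_\infty\in(x_q,x_m)$ the function $g(\cdot,S_*)$ is positive on $[x_b,x_\infty)$, one-sided limits included, and negative on $(x_\infty,x_m]$.*

*Then (H1)–(H4) hold, so the results above apply. Moreover, asymptotic stability and instability in Theorem A also hold in total variation, which for densities is the unweighted $L^1$ norm.*

Case (b) contains von Bertalanffy growth.

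**Proposition E (sharpness).** *There is a model with smooth rates that satisfies all hypotheses of Theorem A except that $\ell=\mu_0$. Its formal linearisation has no characteristic values, but its steady state is unstable.*

## 3. Life histories and well-posedness

Write $y=(X,\Lambda)$, $\bar g=(g,\mu)$ and $W(y,u)=e^{-\Lambda}\Gamma(X,u)$. Thus $\dot y=\bar g$, and $W$ is an individual's expected contribution to the feedback.

**Lemma 1.** *After an arbitrarily small increase of $\ell$ and decrease of $\mu_0$, the following hold for small $\bar\delta$.*

*(a) For every input, $e^{-\Lambda_u(t,s,x)}\le Ce^{-\mu_0(t-s)}$. In the last stage, $|D_xy_u(t,s,x)|\le Ce^{\ell(t-s)}$.*

*(b) Let two individuals start at time $s$ from $x,x'$ under inputs $u,v$. Put $d_t=|x-x'|+\int_s^t|u-v|$. Then*
$$\min(1,|y(t)-y'(t)|)\le Ce^{\ell(t-s)}d_t.$$
*The times in $[s,t]$ at which their stages differ lie in $[s,s+\bar a]$ and have measure at most $Cd_t$.*

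*Proof.* Let $\sigma_j$ be the first time at which one of the two has $\psi_j\ge0$. By (H2), the other follows within time $C|y-y'|(\sigma_j)$. Outside these $q$ intervals their stages agree. Hence
$$|y-y'|(t)\le Cd_t+C\int_s^t|y-y'|+C\sum_{\sigma_j<t}|y-y'|(\sigma_j).$$
Gronwall's inequality and induction on $j$ prove (b) up to time $s+\bar a$.

In the last stage, choose a step length $T$ so large that, with the new exponents, (H3) holds at time $T$ with constant $1/2$. By uniform continuity it holds with constant $1$ for all small inputs and all starting points within some distance $r_0$ of the last stage. One step therefore multiplies $\min(r_0,|X-X'|)$ by at most $e^{\ell T}$ and adds at most $C\int|u-v|$. Iteration gives the survival bound and the bounds for $X$. The remaining bounds for $\Lambda$ follow by integration, since now $\ell>0$. ∎

Fix $0<\alpha<\mu_0-\ell$. Applying Lemma 1 to $e^{-\Lambda}\varphi(X)$ for bounded Lipschitz $\varphi$ gives
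$$\|\mathcal T_u(t,s)\nu\|\le Ce^{-\alpha(t-s)}\|\nu\|,\qquad
\|m[u](t)-m[v](t)\|\le C\int_{-\infty}^te^{-\alpha(t-s)}|u-v|\,ds. \tag{3}$$
Despite the jumps of $\Gamma$, Lemma 1 also shows that $x\mapsto W(y_u(\cdot,0,x),u(\cdot))$ is bounded and Lipschitz into $L^1(e^{\alpha t}dt;Y)$. Testing with linear functionals gives, for every signed measure $\nu$,
$$\int_0^\infty e^{\alpha t}\,|\langle\Gamma(\cdot,u(t)),\mathcal T_u(t,0)\nu\rangle|\,dt\le C\|\nu\|. \tag{4}$$

**Lemma 2.** *A state $z$ near $z_*$ determines a unique $u=\Upsilon(z)\in\mathcal U$ that satisfies $Pu=S$ and the algebraic part of (1). It obeys*
$$|\Upsilon(z)|\le C\|z-z_*\|^{1/2}. \tag{5}$$
*There is $T_0>0$ such that every state near $z_*$ generates a unique solution on $[0,T_0]$.*

*Proof.* For $h\le1$, an individual spends time at most $2h$ in $\{|\psi_j|\le h\}$. So this set has $m_*$-measure $O(h)$. If $m\ge0$ and $\|m-m_*\|\le\varepsilon$, a Lipschitz majorant of its indicator gives
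$$m\{|\psi_j|\le h\}\le C(h+\varepsilon/h). \tag{6}$$
Replace each jump of $\Gamma$ by a ramp of width $h=\sqrt\varepsilon$. This yields $|\langle\Gamma(\cdot,u),m-m_*\rangle|\le C\sqrt\varepsilon$. Approximating $D_u\Gamma_j$ uniformly by functions Lipschitz in $x$, we likewise get $\langle D_u\Gamma(\cdot,u),m-m_*\rangle\to0$ as $\varepsilon\to0$, uniformly in $u$.

Thus $u\mapsto Pu-Q(f(u)+\langle\Gamma(\cdot,u),m\rangle)$ is a small Lipschitz perturbation of the invertible operator $P-QL_0$. The contraction principle gives $\Upsilon$, (5), and
$$|\Upsilon(z)-\Upsilon(z')|\le C|S-S'|+C|\langle\Gamma(\cdot,\Upsilon(z')),m-m'\rangle|.$$

Given an input on $[0,T_0]$, define $m_t$ by (2) and $S_t$ by integrating the $P$-part of (1). Then $\|z_t-z_0\|\le Ct$, and $t\mapsto\Upsilon(z_t)$ is a right-continuous input. Solutions are the fixed points of this map.

Compare two inputs $u,v$. The $S$-components and the individuals whose stages agree contribute at most $CT_0\|u-v\|_{L^1}$ to the $L^1$ distance of the images. Each individual is in different stages for a time at most $C\|u-v\|_{L^1}$. This can happen only to newborns and to individuals that start with some $|\psi_j|\le CT_0$. By (6), the map has Lipschitz constant $C(T_0+\varepsilon/T_0)$ in $L^1$. Choose $T_0$ small, and then $\varepsilon$. ∎

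## 4. Linearisation

The nonlinear remainder need not be pointwise small relative to the $L^1$ norm of a history. It is, however, dominated by a convolution kernel of small mass.

**Lemma 3.** *There is a Bochner measurable kernel $K$ with values in the compact operators and $|K(\sigma)|\le Ce^{-(\mu_0-\ell)\sigma}$, with the following property. Put $N(u)=H(u)-L_0u-K*u$. For $\delta\le\bar\delta$ there is a positive measure $\kappa_\delta$ on $[0,\infty)$ such that, for inputs bounded by $\delta$,*
$$|N(u)-N(v)|\le\kappa_\delta*|u-v|,\qquad \omega(\delta):=\int e^{\alpha\sigma}\kappa_\delta(d\sigma)\xrightarrow[\delta\to0]{}0. \tag{7}$$
*The inequality holds almost everywhere, and everywhere for continuous inputs.*

*Proof.* First let $u$ be continuous. We compute the derivative of $H(u)(0)$ in a bounded continuous direction $w$.

*One life history.* Consider an individual born at $\xi$ at time $s$. For each threshold still ahead of it, the crossing time $\tau_j$ is $C^1$ in $s$ and in the variation parameter, by the implicit function theorem. Let $\Phi$ be the fundamental matrix of the variational equation for $y$, multiplied at each crossing by the saltation matrix
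$$I+\frac{(\bar g_j-\bar g_{j-1})\,D\psi_j}{D\psi_j\,g_{j-1}}.$$
Differentiating the successive stage flows gives, away from crossings,
$$\delta y(t)=\int_s^t\Phi(t,\sigma)D_u\bar g\,w(\sigma)\,d\sigma,\qquad \partial_sy(t)=-\Phi(t,s)\bar g(\xi,u(s)).$$
Lemma 1 gives $|\Phi(t,s)|\le Ce^{\ell(t-s)}$. Also
$$\partial_s\tau_j=\frac{D\psi_j\,\Phi(\tau_j-,s)\bar g(\xi,u(s))}{D\psi_j\,g_{j-1}}.$$
This equals $1$ when $u=0$, by time invariance. Since $\tau_j-s\le\bar a$, uniform continuity makes it at least $1/2$ for small $\bar\delta$. Hence there is a unique age $a_j(\xi)\le\bar a$ at which an individual crosses threshold $j$ at time $0$, and this age depends differentiably on the input.

*The derivative.* Set $a_j=0$ for $j$ at most the stage of $\xi$, and set $a_{q+1}=\infty$. Let a superscript $a$ denote birth at time $-a$, and let $b^a=b(\xi,u(-a))$. Then
$$H(u)(0)=f(u(0))+\sum_{j=0}^q\int\!\!\int_{a_j}^{a_{j+1}}b^a\,W_j(y^a(0),u(0))\,da\,\pi(d\xi).$$
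Put $J^a(\sigma)=\Phi^a(0,-\sigma)D_u\bar g(y^a(-\sigma),u(-\sigma))$. By Leibniz's rule, the derivative is
$$L^uw(0)+\int_0^\infty K^u(\sigma)w(-\sigma)\,d\sigma.$$
Here $L^u=Df(u(0))+\langle D_u\Gamma(\cdot,u(0)),m[u](0)\rangle$ and
$$
\begin{aligned}
K^u(\sigma)=\int\Big[&W(y^\sigma(0))\,D_ub(\xi,u(-\sigma))+\int_\sigma^\infty b^aD_yW(y^a(0))J^a(\sigma)\,da\\
&+\sum_{1\le j\le q,\ a_j>\sigma}b^{a_j}\,(W_j-W_{j-1})(y^{a_j}(0))\,
\frac{D\psi_j\,J^{a_j}(\sigma)}{D\psi_j\,\Phi^{a_j}(0,-a_j)\bar g(\xi,u(-a_j))}\Big]\pi(d\xi).
\end{aligned}\tag{8}
$$
The second argument of $W$ is $u(0)$. In the sum, $\Phi$ and $J$ are taken just before the crossing. The denominators are at least $1/2$, so the bracket is bounded by $Ce^{-(\mu_0-\ell)\sigma}$.

Set $K=K^0$. The first term of (8) is an integral of the $Y$-valued function $W$ against $Db(0)w\in C_b$. Approximating $W$ in $L^1(d\sigma\,d\pi)$ by finite sums of indicators of rectangles shows that this term is an $L^1$ limit of finite-rank simple kernels. The other terms are Bochner integrals of operators of rank at most $d+1$. Hence $K$ is Bochner measurable and compact-valued.

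*Smallness.* As $\|u\|_\infty\to0$, life histories and crossing times converge. For fixed $\xi$, the bracket in (8) therefore converges in norm unless $\sigma$ is one of the finitely many differences $a_j-a_i$ at $u=0$. Fubini's theorem and dominated convergence give $K^u(\sigma)\to K(\sigma)$ outside a fixed null set. Likewise $L^u\to L_0$.

Let $\kappa_\delta$ have the atom $\sup|L^u-L_0|$ at $0$, and as density the lattice supremum in $L^1$ of the functions $|K^u-K|$. Both suprema run over continuous inputs bounded by $\delta$. Dominated convergence gives $\omega(\delta)\to0$. Integration along the segment from $v$ to $u$ gives (7).

Finally, mollify measurable inputs. By Lemma 1(b) and dominated convergence, the corresponding functions $H$ converge in $L^1_{\rm loc}$. So (7) passes to the limit. ∎

We record one consequence. If $0<\eta<\alpha$ and $u$ is a continuous input, then
$$|u(t)|\le\varepsilon e^{\eta|t|}\quad\Longrightarrow\quad N(u)=o(\varepsilon)\ \text{ locally uniformly as }\varepsilon\to0. \tag{9}$$
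To see this, cut $u$ off continuously outside $[-T,T]$. By (7), this changes $N(u)$ on a fixed compact set by $O(\varepsilon e^{-(\alpha-\eta)T})$. For fixed $T$, the cut-off input gives $N=o(\varepsilon)$.

## 5. Proof of Theorem A

### 5.1 Green's kernels

Put $D(\lambda)=(\lambda+\mu_0)P-QL_0$. Then
$$D(\lambda)^{-1}=(P-QL_0)^{-1}\Big(Q+\frac P{\lambda+\mu_0}\Big),\qquad D^{-1}\Delta=I-\widehat M,$$
where $\widehat M=D^{-1}(\mu_0P+PL_0+\widehat K)$. This is the Laplace transform of a compact-valued kernel $M$ on $[0,\infty)$ with $e^{\alpha t}M\in L^1$.

By the Riemann–Lebesgue lemma and the analytic Fredholm theorem, there are finitely many characteristic values in $\operatorname{Re}\lambda\ge-\alpha$. At each of them $\Delta$ has a nontrivial kernel, and $\Delta^{-1}$ has a pole with finite-rank principal part.

We use the operator-valued Wiener lemma [2]: if $M\in L^1(\mathbb R;\mathcal L(Y))$ and $I-\widehat M$ is invertible on $i\mathbb R$, then its inverse is $I+\widehat{M_1}$ with $M_1\in L^1(\mathbb R;\mathcal L(Y))$.

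Consider a line $\operatorname{Re}\lambda=\eta\ge-\alpha$ without characteristic values. The lemma gives a kernel $G_\eta$ with transform $\Delta^{-1}$ on that line and $\int e^{-\eta t}|G_\eta|<\infty$. It is a function plus the atom $(P-QL_0)^{-1}Q$ at $0$. If $e^{-\eta t}u$ and $e^{-\eta t}n$ are both integrable or both bounded, then
$$\mathcal Du=n\iff u=G_\eta*n. \tag{10}$$
In the integrable case $n$ may contain atoms with values in $PY$. Convolving with a test function and shifting the contour gives
$$G_{\eta_2}(t)-G_{\eta_1}(t)=\sum_{\eta_1<\operatorname{Re}\lambda<\eta_2}\operatorname{Res}\,e^{\lambda t}\Delta(\lambda)^{-1}. \tag{11}$$

For large $\eta$, the Neumann series shows that $G_\eta$ is *causal*, that is, supported in $[0,\infty)$. By (11) it is causal whenever no characteristic value lies to the right of the line. In that case (10) also holds on half-lines $(-\infty,T)$.

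### 5.2 Attaching a past to a solution

Let $\bar u$ be an input on $(-\infty,0]$ with $\bar n=\mathcal D\bar u$ bounded. Given any solution on $[0,T]$, extend its input $u$ by $\bar u$ to $t<0$. Put
$$\nu=m_0-m[\bar u](0),\qquad d_0=\|z_0-Z[\bar u](0)\|.$$
By (2), $m_t=m[u](t)+\mathcal T_u(t,0)\nu$. Hence
$$\mathcal Du=n+r\ \text{ on }(-\infty,T),\qquad \int e^{\alpha t}|r|\le Cd_0. \tag{12}$$
Here $n=\bar n$ for $t<0$, $n=N(u)$ for $t>0$, and
$$r=(S_0-P\bar u(0))\delta_0+1_{t>0}\langle\Gamma(\cdot,u(t)),\mathcal T_u(t,0)\nu\rangle.$$
The bound on $r$ is (4). All the non-differentiable dependence on the initial population lies in $r$, and we never differentiate it.

Suppose another input satisfies $\mathcal D\tilde u=\tilde n$ on $(-\infty,T)$, with $\tilde n$ bounded. For $0<\eta\le\alpha$ and $0\le t\le T$,
$$e^{\eta t}\|z_t-Z[\tilde u](t)\|\le Cd_0+C\int_{-\infty}^te^{\eta s}\big(|u-\tilde u|+|n-\tilde n|\big)\,ds. \tag{13}$$
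For the measure component this follows from (3). For the other component, bound $|P(u-\tilde u)(t)|$ by its mean plus its variation on $[t-1,t]$, and use (12).

### 5.3 Stability

Choose $\eta\in(0,\alpha)$ with no characteristic value in $\operatorname{Re}\lambda\ge-\eta$. Then $G_{-\eta}$ is causal. Take $\bar u=0$.

As long as $z_t$ stays in a small fixed ball about $z_*$, (5) gives $|u|\le\delta$ with $\delta$ small. By (7), (10) and (12),
$$\int_0^Te^{\eta t}|u|\le C\omega(\delta)\int_0^Te^{\eta t}|u|+Cd_0.$$
Absorb the first term on the right. Then (7) and (13), with $\tilde u=0$, give $\|z_t-z_*\|\le Ce^{-\eta t}d_0$, uniformly in $T$. For small $d_0$ the solution never leaves the ball, and Lemma 2 continues it for all time.

### 5.4 Instability

Let $\Delta(\lambda_0)v_0=0$, with $\operatorname{Re}\lambda_0>0$ and $v(t)=\operatorname{Re}(e^{\lambda_0t}v_0)\not\equiv0$. Choose $\eta\in(0,\operatorname{Re}\lambda_0)$ whose line contains no characteristic value. Use the norm $\operatorname{ess\,sup}_{t\le0}e^{-\eta t}|u(t)|$, and normalise $v$ to have norm $1$.

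For small $\varepsilon$, (7) shows that
$$u\mapsto\varepsilon v+G_\eta*(1_{t<0}N(u))$$
is a contraction of the ball of radius $2\varepsilon$. Its fixed point is nonzero and satisfies $\mathcal Du=N(u)$ for $t<0$. Thus $Z[u]$ solves (1), and it tends to $z_*$ as $t\to-\infty$ by (3). It is not identically $z_*$, by (5). ∎

## 6. Smooth families of inputs

Although $H$ is not smooth on a space of histories, it maps smooth families to smooth families. Moreover, the highest derivative enters $N$ with a small coefficient.

**Lemma 4.** *There are $p\ge k$ and $\eta_0\in(0,\alpha)$ with the following property. Let $U(t,c)$ be $C^k$ in $t\in\mathbb R$ and a finite-dimensional parameter $c$, with $\sup|U|<\delta\le\bar\delta$. Suppose its derivatives are $o(e^{\eta_0|t|})$ as $|t|\to\infty$, locally uniformly in $c$. Then $N(U(\cdot,c))(t)$ is $C^k$ in $(t,c)$.*

*If moreover $c$ is scalar, $1\le j\le k$, $M\ge1$, and $|D^iU(t,0)|\le Me^{\eta_0|t|}$ for $1\le i<j$, then*
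$$\big|\partial_c^jN(U(\cdot,c))(0)\big|_{c=0}\le\int|\partial_c^jU(-\sigma,0)|\,\kappa_\delta(d\sigma)+CM^p. \tag{14}$$

*Proof.* First suppose that also $|D_c^jU(t,0)|\le Me^{\eta_0|t|}$. Here $c$ may be a vector. For an individual of age $a$ at time $0$, write "poly" for a bound $C(Me^{\eta_0a})^p$, with $p$ depending only on $k$ and $q$.

The flow $\varphi(t,s,y,c)$ of each stage is $C^k$. Its $(y,c)$-derivatives solve the variational equations. Its other derivatives follow from
$$\partial_t\varphi=\bar g(\varphi,U(t,c)),\qquad\partial_s\varphi=-D_y\varphi\;\bar g(y,U(s,c)).$$
So derivatives of order $i\le j$ involve only $D_c^jU$ and derivatives of $U$ of total order less than $j$. By induction on $i$, variation of constants and Lemma 1(a), they are bounded by $\text{poly}\cdot e^{i\ell a}$ in the last stage. In earlier stages they are bounded by poly.

The functions $\tau_i$ and $a_i$ are defined implicitly, with denominators at least $1/2$. Their derivatives up to order $j$ are therefore bounded by poly. All derivatives of $W$ within a stage are $O(e^{-\mu_0a})$.

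Now differentiate $\int_{a_i}^{a_{i+1}}b^aW_i\,da$ a total of $j$ times in $c$. Only pure $c$-derivatives of the integrand up to order $j$, and mixed derivatives up to order $j-1$, occur. These are bounded by $\text{poly}\cdot e^{-(\mu_0-k\ell)a}$. Choose $\eta_0$ with $p\eta_0<\mu_0-k\ell$. We obtain
$$|D_c^jN(U)(0)|_{c=0}\le CM^p. \tag{15}$$
The same bounds at nearby parameters justify differentiation under the integrals and give $C^k$ regularity. A time shift can be included among the parameters, so the regularity is joint in $(t,c)$.

To prove (14), choose a smooth compactly supported $v$ with $|v(t)-\partial_c^jU(t,0)|\le e^{\eta_0|t|}$. Put $\tilde U=U-v(t)c^j/j!$. At $c=0$ its derivatives of order less than $j$ equal those of $U$, so (15) applies to $\tilde U$. For small $c$, (7) gives
$$|N(U)(0)-N(\tilde U)(0)|\le\frac{|c|^j}{j!}\int|v(-\sigma)|\,\kappa_\delta(d\sigma).$$
The last integral therefore bounds the $j$-th derivative of the difference at $c=0$. This proves (14). ∎

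## 7. Proof of Theorem B

Fix $\eta\in(0,\eta_0)$ with no characteristic values in $0<|\operatorname{Re}\lambda|\le\eta$.

### Step 1: Splitting the linear equation

Let $R=G_\eta-G_{-\eta}$. By (11), $R(\cdot)v\in V$ for each $v\in Y$, and the translates of these functions span a finite-dimensional space.

Conversely, let $c\in V$ and put $n=\mathcal D(1_{t>0}c)=-\mathcal D(1_{t<0}c)$. Then $n$ is supported in $[0,\infty)$ and $\int e^{\alpha t}|n|<\infty$. Applying (10) with $\eta$ and with $-\eta$ gives $c=R*n$. So those translates span $V$.

Define $B:Y\to V$ by $Bv=R(\cdot)v$, and let $E:V\to Y$ be evaluation at $0$. Then $R(t)=Ee^{tA}B$, and the spaces $e^{tA}BY$ span $V$. Since elements of $V$ are analytic,
$$|c|\le C\int_0^1|Ee^{tA}c|\,dt\qquad(c\in V). \tag{16}$$
Put $G=G_\eta-1_{t>0}R=G_{-\eta}+1_{t<0}R$. Then $\int e^{\eta|t|}|G|<\infty$. If $n$ is bounded and a curve $c(t)$ in $V$ satisfies $\dot c=Ac+Bn$, then
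$$Ec+G*n=Ee^{tA}c(0)+G_\eta*(1_{t>0}n)+G_{-\eta}*(1_{t<0}n).$$
Consequently
$$\mathcal D(Ec+G*n)=n. \tag{17}$$

### Step 2: A feedback that keeps the past small

Because the memory is infinite, truncating a history in the distant past would spoil the equation at the present. We avoid this by modifying the flow so that backward orbits stay small.

Choose a finite-dimensional $Y_0\subset Y$ with $BY_0=BY$. Give $V$ and $Y_0$ inner products, and let $B_0=B|_{Y_0}$. For $\varepsilon>0$ put
$$\Pi=\int_0^\infty e^{-2\varepsilon t}e^{tA}B_0B_0^Te^{tA^T}dt,\qquad F=\tfrac12B_0^T\Pi^{-1}.$$
For $c\ne0$, the function $B_0^Te^{tA^T}c$ is a nonzero exponential polynomial with imaginary exponents, so it is not square integrable. Thus $\Pi$ is positive definite and $c^T\Pi c\uparrow\infty$ as $\varepsilon\downarrow0$. By compactness this is uniform on the unit sphere. Hence $F\to0$.

Integration by parts gives $(A+BF)\Pi+\Pi(A+BF)^T=2\varepsilon\Pi$. So $c^T\Pi^{-1}c$ strictly increases along nonzero orbits of $\dot c=(A+BF)c$.

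### Step 3: The modified system

Let $\zeta_0:V\to[0,1]$ be smooth, equal to $1$ on $|c|\le1$ and to $0$ on $|c|\ge2$. For small $\delta$ put
$$\rho_1=\frac{\delta}{8|E|},\qquad\chi(c)=\zeta_0(c/\rho_1)c,\qquad\zeta(c)=\zeta_0(c/\rho).$$
Choose $\rho/\rho_1$, depending only on $\Pi$, so that some ellipsoid $\mathcal E=\{c^T\Pi^{-1}c\le\text{const}\}$ contains the ball of radius $2\rho$ and lies in the ball of radius $\rho_1$. Consider on $\mathbb R$ the system
$$\dot c=Ac+Bn,\qquad u=E\chi(c)+G*n,\qquad n=\mathcal N(c,u):=\zeta(c)N(u)+(1-\zeta(c))F\chi(c). \tag{18}$$

For inputs bounded by $\delta$, (7) gives $|\mathcal N|\le\varepsilon_0\delta$ and
$$|\mathcal N(c,u)-\mathcal N(c',u')|\le\kappa_\delta*|u-u'|+\varepsilon_0|c-c'|, \tag{19}$$
where $\varepsilon_0=C|F|+C(1+\delta/\rho)\,\omega(\delta)\ge\omega(\delta)$. Choosing first $F$ and then $\delta$ makes $\varepsilon_0$ as small as we wish. The constants $C$ below do not depend on these choices.

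Fix $c(0)=c_0$. Consider continuous $n$ with $|n|\le\delta/(4+4\int|G|)$, in the norm $\sup e^{-\eta|t|}|n(t)|$. The first two equations of (18) determine $c$ and $u$, with $|u|\le\delta/2$. The map $n\mapsto\mathcal N(c,u)$ preserves this complete set and contracts it by a factor $C\varepsilon_0$.

We obtain functions $n(t,c_0)$ and $u(t,c_0)$ that vanish for $c_0=0$ and satisfy
$$
\begin{aligned}
|n(t,c_0)-n(t,c_0')|&\le C\varepsilon_0e^{\eta|t|}|c_0-c_0'|,\\
|u(t,c_0)-u(t,c_0')|&\le Ce^{\eta|t|}|c_0-c_0'|.
\end{aligned}\tag{20}
$$
Put $h=n(0,\cdot)$ and $w=u(0,\cdot)$. By uniqueness and time invariance, $n(t)=h(c(t))$ and $u(t)=w(c(t))$. The reduced vector field is $Ac+Bh(c)$, with flow $\phi_t$. By (9), $h(c)=o(|c|)$. Hence $w(c)=Ec+o(|c|)$ by (18), (20) and dominated convergence.

### Step 4: Smoothness

Let $\eta_j=\eta p^{j-k}$. We claim that there are $M_1,\dots,M_k$ such that every iterate of the contraction, starting from $n=0$, is $C^k$ in $(t,c_0)$ and satisfies
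$$|D^jn(t,c_0)|\le M_je^{\eta_j|t|}\qquad(1\le j\le k). \tag{21}$$

Suppose $n$ has these properties. Let $C'$ denote constants that may depend on $\delta$, $F$ and $M_1,\dots,M_{j-1}$, but not on $M_j$.

Variation of constants bounds the pure $c_0$-derivatives of $c(t)$. Derivatives containing $\partial_t$ reduce to lower order through $\dot c=Ac+Bn$. Hence, wherever $|c(t)|\le2\rho_1$,
$$|D^jc|\le(CM_j+C')e^{\eta_j|t|}.$$
The functions $\chi$ and $\zeta$ vanish outside this region. Products of lower derivatives are at most $C'e^{\eta_j|t|}$, because $p\ge k$. So $D^ju$ satisfies the same bound everywhere.

Apply Lemma 4 along lines in $(t,c_0)$-space, with $M=C'e^{\eta_{j-1}|t|}$, or $M=1$ if $j=1$. After polarisation,
$$|D^jN(u)|\le(C\omega(\delta)M_j+C')e^{\eta_j|t|}.$$
In $D^j\mathcal N$, the only other term of top order is $D^jc$ multiplied by a coefficient of norm at most $\varepsilon_0$. Thus
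$$|D^j\mathcal N|\le(C\varepsilon_0M_j+C')e^{\eta_j|t|}.$$
With $C\varepsilon_0\le1/2$, choose $M_j=2C'$ successively. This proves the claim.

The iterates converge locally uniformly and are locally bounded in $C^k$. By interpolation they converge in $C^{k-1}$, and the limit is $C^{k-1,1}$. Therefore $h,w\in C^{k-1,1}$.

### Step 5: Invariance and embedding

On $\partial\mathcal E$ we have $h(c)=Fc$, so the reduced field points strictly outward. If $|c(t_0)|\le\rho$, then $c(t)\in\mathcal E$ for all $t\le t_0$. On that whole half-line $\chi(c)=c$, and (17) gives $\mathcal Du=n$. At times when $|c|\le\rho$ we also have $n=N(u)$.

Define $\Psi(c_0)=Z[u(\cdot,c_0)](0)$. Choose $\mathcal B$ so small that orbits starting in it satisfy $|c(t)|<\rho$ for $0\le t\le1$. Property 1 follows. By (3) and (20), $\Psi$ is Lipschitz.

For the reverse bound, attach the past $u(\cdot,c_0')$ to the solution starting at $\Psi(c_0)$. Subtract the equation for $u(\cdot,c_0')$ from (12), convolve with a fixed causal Green's kernel, and use (7). This gives
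$$\int_0^1|u(t,c_0)-u(t,c_0')|\,dt\le C\|\Psi(c_0)-\Psi(c_0')\|.$$
By (18) and (20), the difference in the integrand equals $Ee^{tA}(c_0-c_0')+O(\varepsilon_0|c_0-c_0'|)$. Now (16) shows that $\Psi$ is bi-Lipschitz.

### Step 6: Asymptotic phase

Let $z_t\in\mathcal O$ for $t\in I$, as in property 2 or 3, and put $I_-=(-\infty,0)\cup I$. In the case of property 3, $G_\eta$ and $G$ are causal, so no values beyond $I$ are used.

Let $\bar c\in\mathcal B$ minimise $d_0=\|z_0-\Psi(\bar c)\|$. Attach the past $u(\cdot,\bar c)$ to the solution, obtaining $u,n,r$ as in (12). Let $c$ solve $\dot c=Ac+B(n+r)$, with $c(t)=\phi_t\bar c$ for $t<0$.

Write $\bar n=n(\cdot,\bar c)$. The function $u-E\phi_t\bar c-G*\bar n$ vanishes for $t<0$ and grows at most polynomially. By (10) and (17) it equals $G_\eta*(n+r-\bar n)$. Since $G_\eta=G+1_{t>0}R$, we obtain
$$u=Ec+G*(n+r)\quad\text{on }I_-.$$

Put $\delta_1=|\bar c|+d_0+\operatorname{ess\,sup}_I|u|$. By (5) and Step 5, $\delta_1\to0$ as $\mathcal O$ shrinks. By (7) and (20),
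$$|u|+|n|\le C\delta_1\max(1,e^{-\eta t})\quad\text{on }I_-.$$
Hence $\int_{t-1}^t|Ec|\le C\delta_1$ for $t\in I$. Variation of constants and (16) give $|c(t)|\le C\delta_1$ on $I$. For small $\mathcal O$, therefore, $(c,u,n)$ solves (18) on $I_-$, with $n+r$ in place of $n$ in the first two equations.

For $T\in I$, let $(\tilde c,\tilde u,\tilde n)$ be the solution from Step 3 with $\tilde c(T)=c(T)$. Write $\|v\|_T=\int_{I_-}e^{-\eta|t-T|}|v|$. The first two equations give
$$\|c-\tilde c\|_T+\|u-\tilde u\|_T+\sup_{I_-}e^{-\eta|t-T|}|c-\tilde c|\le C\big(\|n-\tilde n\|_T+\|r\|_T\big).$$
By (19) and (12),
$$\|n-\tilde n\|_T\le\varepsilon_0\big(\|c-\tilde c\|_T+\|u-\tilde u\|_T\big),\qquad\|r\|_T\le Cd_0e^{-\eta T}.$$
All these norms are finite. Absorbing the small term and multiplying by $e^{\eta T}$ yields
$$\int_{-\infty}^Te^{\eta t}\big(|u-\tilde u|+|n-\tilde n|\big)\,dt+\sup_{t\le T}e^{\eta t}|c-\tilde c|\le Cd_0.$$
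So $\tilde c(t)\in\mathcal B$ on $[0,T]$, and (13) gives the required estimate there. If $I=[0,\infty)$, take a limit point of $\tilde c(0)$ as $T\to\infty$. For an entire solution in $\mathcal O$, apply the estimate from an initial time tending to $-\infty$.

It remains to prove the stability assertion in property 3. Suppose $\mathcal K$ is stable and $z_0$ is close to $\Psi(\mathcal K)$. On any interval $[0,T]$ on which $z_t\in\mathcal O$, the tracking orbit starts close to $\mathcal K$, because $\Psi$ is bi-Lipschitz. It therefore stays close to $\mathcal K$. Hence $z_t$ stays close to $\Psi(\mathcal K)$, uniformly in $T$, and never leaves $\mathcal O$. Property 2 then transfers attraction as well. The converse follows from property 1 and the bi-Lipschitz bound. ∎

## 8. Remaining proofs

### Proof of Corollary C

Adjoin $\theta$ to $u$, with the equation $\dot\theta=0$. The extended characteristic operator is triangular, with diagonal blocks $\Delta(\lambda)$ and $\lambda$. Since $\Delta(0)$ is invertible, the extended centre space is $V$ plus the span of a constant function with $\theta$-component $1$.

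Apply Theorem B. The $\theta$-component of $w$ is a first integral of the reduced flow near $0$. Its differential is nonzero, because $Dw(0)=E$. Use it as a coordinate together with two linear coordinates. This gives a $C^{k-1,1}$ family of planar vector fields, with eigenvalues $\pm i\omega_0$ at $\theta=0$. The implicit function theorem gives equilibria $c_\theta$, and hence steady states $\Psi(c_\theta)$.

Let $A_\theta$ be the linearisation of the reduced field at $c_\theta$. As $\varepsilon\to0$, the inputs $w(\phi_t(c_\theta+\varepsilon v))$ solve the model on intervals exhausting $\mathbb R$. Their difference quotients converge locally uniformly to $Dw(c_\theta)e^{tA_\theta}v$, and they are $O(e^{\eta|t|})$ by (20). By Lemma 1, Lemma 3 and (9) also apply at this nearby steady state. So the limit solves the linearised equation there.

For an eigenvector $v$ of $A_\theta$ and small $\theta$ we have $Dw(c_\theta)v\ne0$, because $E$ annihilates no eigenvector of $A$. Hence the eigenvalue of $A_\theta$ near $i\omega_0$ is the characteristic value $\lambda(\theta)$.

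The planar Hopf theorem [14] states that, in a $C^5$ family, such a transversal crossing produces a locally unique branch of cycles with periods tending to $2\pi/\omega_0$. The cycles attract if the first Lyapunov coefficient is negative and repel if it is positive. Theorem B transfers existence, local uniqueness and stability to (1). Attraction at fixed $\theta$ also transfers: by property 2, a tracking orbit on $[0,\infty)$ has the same constant value of $\theta$ as the solution it tracks. ∎

### Proof of Corollary D

For (H1) and (H2), take $\psi_j$ to be a large multiple of $\arctan(x-x_j)$. Condition (H4) holds because $QL_0=-1$ on $QY$.

In case (a), $D_xX_0=g(X_0,S_*)/g(x,S_*)$ is bounded, so $\ell=0$. In case (b), all trajectories enter any neighbourhood of $x_\infty$ within a uniformly bounded time, and $\partial_xg(x_\infty,S_*)\le0$. So every $\ell>0$ is admissible. This proves (H3).

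We claim that $m[u](0)$ has a density, and that this density tends to the steady density in $L^1$ when $u\to0$ locally uniformly.

Let $x_u(a)=X_u(0,-a,x_b)$. For continuous $u$, the proof of Lemma 3 gives
$$x_u'(a)=\Phi^a_{11}(0,-a)\,g(x_b,u(-a)).$$
The factor $\Phi_{11}^a$ is a product of exponentials and positive ratios $g_j/g_{j-1}$. So on bounded age intervals $x_u'$ lies between positive constants. Also $x_u'-x_0'\to0$ uniformly on compact intervals that avoid the steady transition ages. These are bounds on difference quotients, so they pass to measurable inputs by approximation.

The density at $x_u(a)$ is $b^ae^{-\Lambda}/x_u'(a)$. It therefore converges almost everywhere on the support of the steady density. The total masses converge by (3), and Scheffé's lemma proves the claim.

In the stable case, Section 5.2 gives
$$\|m_t-m_*\|_{TV}\le\|m[u](t)-m_*\|_{TV}+Ce^{-\mu_0t}\|m_0-m_*\|_{TV}.$$
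Theorem A and (5) give $|u(t)|\le Ce^{-\eta t/2}\|z_0-z_*\|^{1/2}$. The claim now yields both stability and attraction in total variation. In the unstable case, the backward solution of Section 5.4 consists of densities, and by the claim they converge to $m_*$ in $L^1$. ∎

### Proof of Proposition E

Take $\Omega=Y=\mathbb R$, $q=0$, $P=0$, $\pi=\delta_0$, $b=\mu=1$, $f(u)=-u$ and $g=g_0(x)+u$. Let $g_0$ be smooth and constant near $\pm\infty$, with $0\le g_0'\le1$ and $g_0(x)=x$ on $[-1,1]$. Let $\Gamma(x)\ge0$ be smooth, equal to $0$ for $x\le1/2$ and to $4$ for $x\ge1$.

Then $m_*=\delta_0$ and $\ell=\mu_0=1$. Since $\Gamma$ vanishes near $0$, formula (8) gives $K=0$. So $\Delta\equiv1$.

Start from $m_0=\delta_\varepsilon$ with $0<\varepsilon<1$. Then $m_t$ is a probability measure on $[0,\infty)$, and $u\ge4m_t\{x\ge1\}$. Put $v(t)=\langle\min(x,1),m_t\rangle$. If the solution stays near $\delta_0$ for all time, then $m_t\{x<1\}\ge1/2$, and almost everywhere
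$$\dot v=u\,m_t\{x<1\}-m_t\{x\ge1\}\ge u/4.$$
Hence $v\ge\varepsilon$ and $\int_0^\infty u\le4$.

On the other hand, an individual born at time $t-a$ has size at most $e^a\int_{t-a}^tu$ at time $t$. By dominated convergence,
$$v(t)\le e^{-t}+\int_0^te^{-a}\min\Big(1,e^a\int_{t-a}^tu\Big)\,da\longrightarrow0.$$
This contradicts $v\ge\varepsilon$. So the solution leaves a fixed neighbourhood of $\delta_0$, however small $\varepsilon$ is. ∎
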